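\documentclass[12pt]{article}

\usepackage{a4}
\usepackage{parskip}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{theorem}
\usepackage{latexsym}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cG}{{\cal G}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{An Elementary Proof of Holomorphic Extension\\
from Trace Pseudoconcave CR Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M\subset\C^n$ be a smooth generic CR manifold which is trace
pseudoconcave, satisfies the constant rank condition and has kind at most $3$.
Altomani, Hill, Nacinovich and Porten proved that CR distributions on $M$ extend
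holomorphically to full ambient neighborhoods. We give a short proof of their
theorem. We write down a neighborhood whose boundary has a negative Levi
eigenvalue at each point off $M$, and conclude by the maximum principle. The only
result taken from CR theory is the Baouendi-Treves approximation theorem.
\end{abstract}

\section{Introduction}

This article gives an elementary proof of the main theorem of \cite{AHNP1}, on
holomorphic extension from a weakly pseudoconcave CR manifold $M\subset\C^n$ to a
full neighborhood of a point. For strictly pseudoconcave $M$ such extension goes
back to Kneser and Lewy in codimension one, and to \cite{BP}, \cite{NV} in higher
codimension; see also \cite{HN3}. The theorem of \cite{AHNP1} allows the Levi form
to vanish in some characteristic codirections, provided these are detected by
brackets of length three.

Two approaches to it are known. The original proof solves Bishop equations with
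parameters to attach a manifold of one more dimension to $M$, attaches further
discs to that manifold, and collects the resulting directions of extension by
means of the analytic wave front set. Baire's theorem then gives a uniform
neighborhood, and a representation theorem gives the passage to distributions.
Later Nacinovich and Porten \cite{NP1} showed that extension is equivalent to
hypoellipticity of the tangential Cauchy-Riemann system. Their proof uses
Tumanov's wedge theorem and functions of polynomial growth on envelopes of
holomorphy. Together with the subelliptic estimates of \cite{AHNP2}, which
generalize those of \cite{HN2}, it also reaches manifolds of higher kind. The
proof below needs none of these tools, but we give it only for kind at most $3$.

We recall the terminology of \cite{AHNP1}. Let $J$ be the complex structure of
$\C^n$, put $HM=TM\cap JTM$, and let $H^0M\subset T^*M$ be the annihilator of
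$HM$. Sections of $HM$ are called CR vector fields. The {\it Levi form} at
$\xi\in H^0_pM$ is the hermitian form $\cL_\xi(X)=\xi([JX,X])$ on $H_pM$, where
$X$ is extended to a CR vector field. One calls $M$ {\it trace pseudoconcave} at
$p$ if each $\cL_\xi$, $\xi\in H^0_pM$, that does not vanish identically takes
both signs.

Write $\cG_1$ for the sheaf of smooth CR vector fields, $\cG_{k+1}$ for the sheaf
of ${\cal C}^\infty$-modules generated by $\cG_k$ and $[\cG_1,\cG_k]$, and
$G_{k,p}\subset T_pM$ for the space of values of $\cG_k$ at $p$. The {\it kind} of
$M$ at $p$ is the least $k$ with $G_{k,p}=T_pM$. The {\it constant rank condition}
asks that for each $k$ the spaces $G_{k,p}$ form a vector bundle $G_k$.

\begin{theorem}[\cite{AHNP1}]\label{main}
Let $M\subset\C^n$ be a smooth generic CR manifold which, near $p_0\in M$, is
trace pseudoconcave, satisfies the constant rank condition and has kind at most
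$3$. Then to each open neighborhood $U$ of $p_0$ in $M$ there corresponds an open
neighborhood $V$ of $p_0$ in $\C^n$ with the following property: every CR
distribution on $U$ is smooth on $M\cap V$, and coincides there with a unique
holomorphic function on $V$.
\end{theorem}

The neighborhood will be explicit. Take $p_0=0$, and split the defining functions
of $M$ into a group $\rho'$ for the directions reached by brackets of length $2$
and a group $\rho''$ for those which require length $3$. We show that for small
$r$ the set
\begin{equation}\label{Vr}
V_r=\big\{z\in\C^n:\ |z|<r,\ \ |\rho'(z)|^3+|\rho''(z)|^2<(r^2-|z|^2)^6\big\}
\end{equation}
has a negative Levi eigenvalue at every boundary point off $M$. It therefore lies
in the polynomial hull of a small piece of $M$.

Several ingredients are borrowed. The Levi concavity of round tubes about a
strictly pseudoconcave manifold is a familiar tool (see \cite{HN1}, \cite{P}). So
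is the maximum principle on pseudoconcave sets (see \cite{NP2}). The passage from
polynomial hulls to extension is standard, and occurs for instance in
\cite[Section 4]{NP1}. Our way of using brackets of length $3$ is an infinitesimal
form of an observation in \cite[Section 3]{AHNP1}: a null vector of the Levi form
can be tilted out of $HM$ so as to produce either sign. What we add is the
anisotropic domain (\ref{Vr}), on which both kinds of concavity are visible in a
single Levi form.

In Section 2 we choose the defining functions and derive Theorem \ref{main} from
the statement on hulls. Section 3 reduces that statement to the Levi concavity of
$V_r$, which is verified in Section 4.

\section{Preliminaries}

From now on $M$ is as in Theorem \ref{main}, has codimension $d$, and $p_0=0$. We
regard real tangent vectors as elements of $\C^n$, so that $J$ is multiplication
by $i$. For a real ${\cal C}^2$ function $g$ and $X,Y\in\C^n$ we put
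\[
\partial g(X)=\sum_j\frac{\partial g}{\partial z_j}X_j,\qquad
Lg(X,Y)=\sum_{j,k}\frac{\partial^2 g}{\partial z_j\partial\bar z_k}X_j\bar Y_k,
\qquad Lg(X)=Lg(X,X).
\]
This notation is applied componentwise to vector valued $g$. A dot denotes the
bilinear product, and a subscript on $L$ indicates the base point when needed.

Let $M=\{\rho=0\}$ near $0$, where $\rho=(\rho_1,\ldots,\rho_d)$ is smooth and
real, and $\partial\rho:\C^n\to\C^d$ is onto at each point. Then
$H_pM=\ker\partial\rho(p)$. On $TM$ we have $\partial\rho_j=i\theta_j$, where the
real forms $\theta_j$ are a frame of $H^0M$. Since
$d(\im\partial g)=i\partial\bar\partial g$, Cartan's formula gives, for
$c\in\R^d$,
\begin{equation}\label{cartan}
c\cdot\theta([X,Y])=2\im\big(c\cdot L\rho(X,Y)\big)
\end{equation}
whenever $X,Y$ are vector fields on $M$ annihilated by $c\cdot\theta$. In
particular $\cL_{c\cdot\theta}(X)=2c\cdot L\rho(X)$ for $X\in HM$.

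The hypotheses of Theorem \ref{main} enter only through the next lemma.

\begin{lemma}\label{def}
One can choose $\rho=(\rho',\rho'')$, with values in $\R^{d'}\times\R^{d''}$,
$d',d''\geq0$, so that:
\begin{itemize}
\item[{\bf (a)}] $L_p\rho''(X)=0$ for all $p\in M$ near $0$ and all $X\in H_pM$.
\item[{\bf (b)}] If $0\neq c'\in\R^{d'}$, then $c'\cdot L_0\rho'(X)<0$ for some
$X\in H_0M$.
\item[{\bf (c)}] If $0\neq c''\in\R^{d''}$, then
$\re\big(c''\cdot L_0\rho''(X,W)\big)<0$ for some $X\in H_0M$ and
$W\in\ker\partial\rho''(0)$.
\end{itemize}
\end{lemma}

{\bf Proof:}
If $A$ is a smooth invertible real matrix function, replacing $\rho$ by $A\rho$
replaces $\theta$ by $A\theta$. As $G_2$ is a bundle, we may thus arrange that
$\theta=(\theta',\theta'')$, where $\theta''$ is a frame of the annihilator of
$G_2$. Then $\theta''([JX,X])=0$ for every CR vector field $X$, which is
{\bf (a)}.

For $c'\neq0$ the form $c'\cdot\theta'$ does not annihilate $G_{2,0}$. So it is
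nonzero at $0$ on a bracket of two CR vector fields. By (\ref{cartan}) the
hermitian form $c'\cdot L_0\rho'$ is not zero on $H_0M$, and trace pseudoconcavity
gives {\bf (b)}.

For $c''\neq0$ the form $c''\cdot\theta''$ annihilates $G_2$, but not
$G_{3,0}=T_0M$. So it is nonzero at $0$ on some $[X,W]$ with $X\in\cG_1$,
$W\in\cG_2$. Here $\partial\rho''(W)=i\theta''(W)=0$, and (\ref{cartan}) shows
that $c''\cdot L_0\rho''(X,W)\neq0$. Multiplying $X(0)$ by a suitable complex
number, we get {\bf (c)} $\Box$

We fix such a $\rho$, define $V_r$ by (\ref{Vr}) for small $r\leq1$, and set
\[
K_r=M\cap\{|z|\leq r\},\qquad s=r^2-|z|^2,\qquad
\varphi=|\rho'|^3+|\rho''|^2-s^6.
\]
The function $\varphi$ is of class ${\cal C}^2$. The open sets $V_r$ increase with
$r$, and $M\cap V_r=M\cap\{|z|<r\}$. The core of the article is the following
estimate.

\begin{theorem}\label{hull}
There is $r_0>0$ such that $\sup_{V_r}|f|\leq\max_{K_r}|f|$ for all
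$0<r\leq r_0$ and all holomorphic polynomials $f$.
\end{theorem}

To deduce Theorem \ref{main} we use the approximation theorem of Baouendi and
Treves (\cite{BT}; see \cite[Theorem II.1.1]{BCH}), which is valid on every smooth
generic CR manifold:

{\it Each open neighborhood $U$ of $0$ in $M$ contains an open neighborhood $U'$
of $0$ such that every CR distribution $u$ on $U$ is the limit in ${\cal D}'(U')$
of a sequence of holomorphic polynomials $f_j$.}

For continuous $u$ the convergence can be taken locally uniform, and then Theorem
\ref{hull} gives the extension at once. To treat all distributions we use the
weighted maximum device familiar from interior elliptic estimates. Integrals over
$M$ refer to the induced volume.

\begin{lemma}\label{bounded}
Let $r\leq r_0$ and $K_r\subset U'$. If holomorphic polynomials $f_j$ converge in
${\cal D}'(U')$, they are uniformly bounded on $K_t$ for each $t<r$.
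\end{lemma}

{\bf Proof:}
All constants will be independent of $j$. By the Banach-Steinhaus theorem there
are $k$ and $C$ with $|\int_M f_j\psi|\leq C\|\psi\|_{{\cal C}^k}$ for all test
functions $\psi$ supported in $K_r$. Put $N=k+\dim M$. It suffices to bound the
maximum of $s^{3N}|f_j|$ on $K_r$. Write $f=f_j$, let the maximum be attained at
$p$, and put $a=s(p)$. We may assume $a>0$.

Let $\tau^2=r^2-a/2$. On $K_\tau$ we have $s\geq a/2$, hence $|f|\leq8^N|f(p)|$.
By Theorem \ref{hull} the same bound holds on $V_\tau$. For a small fixed
$\epsilon>0$, the set $V_\tau$ contains the ball $\{|z-p|<\epsilon a^3\}$. Indeed,
on this ball $\tau^2-|z|^2\geq a/4$ and $|\rho|\leq C_1\epsilon a^3$. Cauchy's
estimates now give a fixed $\epsilon_1\in(0,\epsilon)$ such that
\[
|f(z)-f(p)|\leq\tfrac12|f(p)|\qquad\mbox{for }|z-p|<\delta:=\epsilon_1a^3.
\]
Take a test function $\psi\geq0$ supported in $M\cap\{|z-p|<\delta\}$, with
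$\int_M\psi=1$ and $\|\psi\|_{{\cal C}^k}\leq C_2\delta^{-N}$. Then
$|f(p)|\leq2|\int_Mf\psi|\leq C_3a^{-3N}$, as required $\Box$

{\bf Proof of Theorem \ref{main}:}
Given $U$, choose $U'$ as above and $r\leq r_0$ with $K_r\subset U'$. Let $V$ be
the connected component of $V_r$ containing $0$. Let $u$ be a CR distribution on
$U$, with approximating polynomials $f_j$. By Lemma \ref{bounded} and Theorem
\ref{hull}, the $f_j$ are uniformly bounded on each $V_t$, $t<r$. These sets
exhaust $V_r$, so by Montel's theorem a subsequence converges locally uniformly on
$V$ to a holomorphic function $F$. On $M\cap V$ the same subsequence converges to
$u$ in the sense of distributions. Hence $u=F$ there, and in particular $u$ is
smooth there. The extension is unique because $V$ is connected and $M$ is generic
$\Box$

\section{Proof of Theorem \ref{hull}}

We need one fact about the boundary of $V_r$. Its proof is the subject of
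Section 4.

\begin{proposition}\label{levi}
There is $r_0>0$ with the following property. If $0<r\leq r_0$, $|q|<r$ and
$\varphi(q)=0$, then $\partial\varphi(q)\neq0$, and some $Z\in\C^n$ satisfies
$\partial\varphi(Z)=0$ and $L\varphi(Z)<0$ at $q$.
\end{proposition}

Let $r\leq r_0$, and consider the compact set
$T=\{|z|\leq r,\ \varphi\leq0\}$, which contains $V_r$.

{\bf Step 1:} Through each $q\in T$ with $|q|<r$ there passes a germ of a
holomorphic curve $\gamma$ in $T$, with $\gamma(0)=q$ and $\gamma'(0)\neq0$.
This is clear if $\varphi(q)<0$. If $\varphi(q)=0$, take $Z$ from Proposition
\ref{levi}. Since $\partial\varphi(q)\neq0$, we can find $Y\in\C^n$ with
\[
2\,\partial\varphi(Y)
+\sum_{j,k}\frac{\partial^2\varphi}{\partial z_j\partial z_k}(q)Z_jZ_k=0.
\]
For $\gamma(\zeta)=q+\zeta Z+\zeta^2Y$, Taylor's formula gives
$\varphi(\gamma(\zeta))=|\zeta|^2L\varphi(Z)+o(|\zeta|^2)$. Thus
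$\gamma(\zeta)\in T$ for small $\zeta$.

{\bf Step 2:} The maximum principle.
Let $f$ be a holomorphic polynomial and $\epsilon>0$, and let
$v=|f|^2+\epsilon|z|^2$ attain its maximum over $T$ at $q$. If $|q|<r$, then for
the curve of Step 1 the function $v\circ\gamma$ has a local maximum at $0$. This is
impossible, because its Laplacian there is positive. So $|q|=r$. Then $s(q)=0$,
and $\varphi(q)\leq0$ forces $\rho(q)=0$, that is, $q\in K_r$. We obtain
$\sup_{V_r}|f|^2\leq\max_{K_r}|f|^2+\epsilon r^2$, and Theorem \ref{hull} follows
as $\epsilon\to0$ $\Box$

\section{Levi concavity}

{\bf Proof of Proposition \ref{levi}:}
Otherwise there are a sequence of radii $r\to0$ and corresponding points $q$, with
$|q|<r$ and $\varphi(q)=0$, at which the conclusion fails. We suppress the index
of the sequence. Functions are evaluated at $q$ unless another point is indicated,
and the symbols $O$, $o$ refer to the sequence. We have $0<s\to0$ and
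$|\rho'|^3+|\rho''|^2=s^6$, so after passing to a subsequence
\[
\rho'/s^2\to c',\qquad\rho''/s^3\to c'',\qquad|c'|^3+|c''|^2=1.
\]
Since $|\partial s|\leq r\to0$, for bounded $Z$ we have
$\partial(s^6)(Z)=o(s^5)$ and
$L(s^6)(Z)=30s^4|\partial s(Z)|^2-6s^5|Z|^2=o(s^4)$. The real Hessian of
$x\mapsto|x|^3$ is $O(|x|)$. Hence the chain rule gives, for bounded $Z$,
\begin{align}
\partial\varphi(Z)&=3|\rho'|\,\rho'\cdot\partial\rho'(Z)
+2\rho''\cdot\partial\rho''(Z)+o(s^5)|Z|,\label{first}\\
L\varphi(Z)&=3|\rho'|\,\rho'\cdot L\rho'(Z)+2\rho''\cdot L\rho''(Z)\nonumber\\
&\qquad+O\big(|\rho'|\,|\partial\rho'(Z)|^2\big)+2|\partial\rho''(Z)|^2+o(s^4).
\label{second}
\end{align}

{\bf Step 1:} Choice of directions.
If $c'\neq0$, take $X$ from Lemma \ref{def}\,{\bf (b)} and put $W=0$. If $c'=0$,
then $c''\neq0$, and we take $X,W$ from Lemma \ref{def}\,{\bf (c)}. In both cases
\[
\kappa:=3|c'|\,c'\cdot L_0\rho'(X)+4\re\big(c''\cdot L_0\rho''(X,W)\big)<0.
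\]
The kernels of $\partial\rho$ and $\partial\rho''$ are smooth vector bundles over a
neighborhood of $0$ in $\C^n$. We extend $X$ and $W$ to smooth sections of these
respective bundles, with $W\equiv0$ in the first case. Then
\begin{equation}\label{small}
|\rho'|\,|W|=o(s^2),\qquad L\rho''(X)=O(|\rho|)=O(s^2).
\end{equation}
The first relation holds because $W\equiv0$ or $c'=0$. The second holds because
the smooth function $z\mapsto L_z\rho''(X(z))$ vanishes on $M$, by Lemma
\ref{def}\,{\bf (a)}.

{\bf Step 2:} Correction to a complex tangent vector.
Since $\partial\rho(0)$ is onto, there are vectors $R$ with
$\partial\rho(R)=\rho$ and $|R|=O(|\rho|)=O(s^2)$. By (\ref{first}) and
(\ref{small}),
\begin{align*}
\partial\varphi(R)&=3|\rho'|^3+2|\rho''|^2+o(s^7),\\
\partial\varphi(X+sW)&=O\big(s|\rho'|^2|W|\big)+o(s^5)=o(s^5).
\end{align*}
So eventually $|\partial\varphi(R)|\geq s^6$, and in particular
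$\partial\varphi\neq0$. The vector
\[
Z=X+sW+\mu R,\qquad
\mu=-\frac{\partial\varphi(X+sW)}{\partial\varphi(R)}=o(1/s),
\]
satisfies $\partial\varphi(Z)=0$ and $Z=X+sW+o(s)$.

{\bf Step 3:} The Levi form at $Z$.
We have
\[
\partial\rho'(Z)=O(s|W|)+o(s),\qquad\partial\rho''(Z)=\mu\rho''=o(s^2).
\]
With the first relation in (\ref{small}), this shows that the whole second line of
(\ref{second}) is $o(s^4)$. With the second relation in (\ref{small}) we get
\[
L\rho'(Z)=L_0\rho'(X)+o(1),\qquad L\rho''(Z)=2s\re L_0\rho''(X,W)+o(s).
\]
Inserting this in (\ref{second}), we find $s^{-4}L\varphi(Z)\to\kappa<0$. So the
conclusion of the proposition does hold far out in the sequence. This
contradiction proves Proposition \ref{levi}, and with it Theorems \ref{hull} and
\ref{main} $\Box$

\begin{thebibliography}{AHNP2}

\bibitem[AHNP1]{AHNP1}
{\sc Altomani, A., Hill, C.~D., Nacinovich, M., Porten, E.}:
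{\sl Holomorphic extension from weakly pseudoconcave CR manifolds}.
Rend.~Sem.~Mat.~Univ.~Padova {\bf 123} (2010), 69--90; arXiv:0903.5318.

\bibitem[AHNP2]{AHNP2}
{\sc Altomani, A., Hill, C.~D., Nacinovich, M., Porten, E.}:
{\sl Complex vector fields and hypoelliptic partial differential operators}.
Ann.~Inst.~Fourier {\bf 60} (2010), 987--1034.

\bibitem[BT]{BT}
{\sc Baouendi, M.~S., Treves, F.}:
{\sl A property of the functions and distributions annihilated by a locally
integrable system of complex vector fields}.
Ann.~Math.~{\bf 113} (1981), 387--421.

\bibitem[BCH]{BCH}
{\sc Berhanu, S., Cordaro, P.~D., Hounie, J.}:
{\sl An Introduction to Involutive Structures}.
Cambridge Univ.~Press 2008.

\bibitem[BP]{BP}
{\sc Boggess, A., Polking, J.}:
{\sl Holomorphic extension of CR functions}.
Duke Math.~J.~{\bf 49} (1982), 757--784.

\bibitem[HN1]{HN1}
{\sc Hill, C.~D., Nacinovich, M.}:
{\sl Pseudoconcave CR manifolds}.
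Complex Analysis and Geometry, Lecture Notes in Pure and Appl.~Math.~{\bf 173},
Dekker 1996, 275--297.

\bibitem[HN2]{HN2}
{\sc Hill, C.~D., Nacinovich, M.}:
{\sl A weak pseudoconcavity condition for abstract almost CR manifolds}.
Invent.~Math.~{\bf 142} (2000), 251--283.

\bibitem[HN3]{HN3}
{\sc Hill, C.~D., Nacinovich, M.}:
{\sl Conormal suspensions of differential complexes}.
J.~Geom.~Anal.~{\bf 10} (2000), 496--537.

\bibitem[NP1]{NP1}
{\sc Nacinovich, M., Porten, E.}:
{\sl ${\cal C}^\infty$-hypoellipticity and extension of CR functions}.
Ann.~Sc.~Norm.~Super.~Pisa Cl.~Sci.~(5) {\bf 14} (2015), 677--703. Section numbers
refer to arXiv:1201.1704.

\bibitem[NP2]{NP2}
{\sc Nacinovich, M., Porten, E.}:
{\sl Locally approximable CR functions, a sharp maximum modulus principle and
holomorphic extension}.
arXiv:2402.19057.

\bibitem[NV]{NV}
{\sc Nacinovich, M., Valli, G.}:
{\sl Tangential Cauchy-Riemann complexes on distributions}.
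Ann.~Mat.~Pura Appl.~{\bf 146} (1987), 123--160.

\bibitem[P]{P}
{\sc Polyakov, P.}:
{\sl Versal embeddings of compact, regular 3-pseudoconcave CR submanifolds}.
arXiv:math/0109181.

\end{thebibliography}
\end{document}
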